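\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title[High-order GI solitons on a bounded background]{Break-up of high-order solitons of the Gerdjikov-Ivanov hierarchy on an arbitrary bounded background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
High-order solitons are studied for every flow of the Gerdjikov-Ivanov (GI) hierarchy on an arbitrary background that is bounded together with its derivatives. No decay, periodicity or ergodicity is assumed. Soliton matrices with any number of zeros of any orders are obtained from a Riemann-Hilbert problem (RHP). We prove that, in a spectral domain determined by the background, a zero of order $n$ breaks up into $n$ simple solitons at distances of order $\log t$, unless it lies in an exceptional set of Hausdorff dimension at most one. The error is $t^{-1+o(1)}$, uniformly in space. The zeros at which break-up never occurs form a discrete set. Finally, the dimension bound is shown to be sharp for the third-order flow: on a suitable background, the double-zero solitons of a whole arc of eigenvalues separate and recombine infinitely often.
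\end{abstract}

\maketitle

\section{Introduction}

Derivative nonlinear Schr\"odinger equations are basic integrable models of plasma physics and nonlinear optics. One of them is the GI equation \cite{GI}
$$
iu_t+u_{xx}-iu^2u_x^*+\tfrac12|u|^4u=0,
$$
and the next member of its hierarchy is the third-order flow
\begin{equation}\label{third}
u_t=-\tfrac12u_{xxx}+\tfrac32iuu_xu_x^*-\tfrac34|u|^4u_x .
\end{equation}
For Eq.~\eqref{third} on the zero background, Zhu and Chen \cite{ZC} found the soliton matrices for simple zeros and for one pair of elementary high-order zeros, and showed that two simple solitons collide elastically. They asked what the long-time behavior becomes with nonzero boundary conditions and higher multiplicities.

Formulas with several high-order poles on zero and plane-wave backgrounds are known for the GI equation \cite{ZF,PC}, and positons and breathers of \eqref{third} were obtained in Ref.~\cite{LLDL}. Logarithmic separation of a multiple-pole soliton goes back to Zakharov and Shabat \cite{ZS72} and Olmedilla \cite{Ol} for the nonlinear Schr\"odinger (NLS) equation. Schiebold \cite{Sc} proved it for all orders on the zero background. Double and triple poles of the third-order Kaup-Newell flow are analyzed in Ref.~\cite{PuC}. Koch and Tataru \cite{KT} studied the addition of NLS solitons of any multiplicity to decaying solutions, and Ling and Tang \cite{LT} found the asymptotics of derivative NLS multi-solitons on elliptic waves.

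In these works the background either decays or has an explicit phase that is linear in $x$ and $t$. A general bounded background has no such phase, and a soliton moving through it need not even have a mean velocity. To our knowledge, no break-up theorem is known in that setting.

In this article we take any bounded solution $u_0$ of any flow and place the zeros in a domain $\Omega$. This domain always contains the quadrant $\Re\lambda>0$, $2\Im\lambda>\sup|u_0|$, and it is the whole first quadrant when $u_0=0$. Our main results are as follows.
\begin{itemize}
\item There is a set $E\subset\Omega$ of Hausdorff dimension at most one, depending only on $u_0$, outside which zeros of all orders break up into simple solitons with explicit norming constants. Break-up along a sequence of times fails at most on a discrete set (Theorems \ref{T2} and \ref{T3}).
\item For Eq.~\eqref{third} the set $E$ can contain an arc, on which double-zero solitons separate and recombine infinitely often (Theorem \ref{T4}).
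\end{itemize}
The algebraic tools are classical: dressing \cite{ZS79,TU}, soliton matrices with general zeros \cite{SY}, and their description by subspaces \cite{SW}. The new ingredients are a lower bound for the spectral derivative of the phase along the soliton trajectory, and the construction that shows this bound to be optimal.

The paper has the following plan. Section 2 recalls the hierarchy. The RHP is set up in Section 3 and solved in Section 4. Section 5 reduces break-up to the growth of one scalar function, which is estimated in Section 6. Section 7 contains the example, and the last section discusses the results.

\section{Recursion relation and the GI hierarchy}

Let $\sigma_2,\sigma_3$ be the Pauli matrices and put
$$
Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\qquad U=-i\lambda^2\sigma_3+\lambda Q-\tfrac i2Q^2\sigma_3 .
$$
There is a unique traceless formal series $R[u]=\sigma_3+\sum_{k\ge1}R_k\lambda^{-k}$ with
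\begin{equation}\label{R}
R_x=[U,R],\qquad R^2=I .
\end{equation}
Indeed, for $R=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ the relations
$$
b_x=-i(2\lambda^2-|u|^2)b-2\lambda ua,\qquad c_x=i(2\lambda^2-|u|^2)c-2\lambda u^*a,\qquad a=(1-bc)^{1/2}
$$
determine the $R_k$ recursively as differential polynomials, and they imply the equation for $a_x$. In particular $R_1=iQ$ and $R_2=\frac12Q^2\sigma_3$. The flow of order $r\ge2$ is the compatibility condition of
\begin{equation}\label{lax}
Y_x=UY,\quad Y_t=VY,\qquad U=-i(\lambda^2R)_+,\quad V=-2i(\lambda^{2r}R)_+,
\end{equation}
where $(\cdot)_+$ is the polynomial part. The GI equation is the case $r=2$, and Eq.~\eqref{third} is the case $r=3$. By uniqueness of $R$, both $U$ and $V$ have the symmetries
\begin{equation}\label{sym}
H(-\lambda)=\sigma_3H(\lambda)\sigma_3,\qquad H(\lambda^*)^*=\sigma_2H(\lambda)\sigma_2,
\end{equation}
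where $*$ is entrywise conjugation.

A \emph{bounded solution} is a smooth solution on $\mathbb R^2$ for which each $\partial_x^ku$, $k\ge0$, is bounded. Equivalently, each $R_k$ is bounded, because \eqref{R} expresses $\partial_xR_k$ as a polynomial in the coefficients of $R$. We fix $r$ and a bounded solution $u_0$, the background. Below, $C$ and $c$ are positive constants independent of $x,t$, and $f\asymp g$ means $cg\le f\le Cg$.

\section{The construction of the RHP}

\subsection{Weyl solutions and their phase}
Let $D$ be the open first quadrant, $H_1=\diag(1,0)$ and $H_2=\diag(0,1)$. We call $\lambda\in D$ \emph{regular} if the Lax pair of $u_0$ has a fundamental solution $\Psi=(\psi_-,\psi_+)$ whose Green function
$$
G(x,y,t)=\begin{cases}-\Psi(x,t)H_1\Psi(y,t)^{-1},&x<y,\\ \phantom{-}\Psi(x,t)H_2\Psi(y,t)^{-1},&x>y,\end{cases}
$$
satisfies $|G|\le Ce^{-c|x-y|}$ for all $x,y,t$. That is, the $x$-equation has an exponential dichotomy, uniformly in $t$. The Weyl solutions $\psi_\pm$ decay as $x\to\pm\infty$ and are unique up to constant factors.

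A dichotomy persists, with uniform constants, under perturbations of the coefficients that are small in the supremum norm \cite[Lecture 4]{Co}. The new Green function is the sum of the Neumann series. Since $V$ is bounded, the $t$-equation preserves the decaying solutions. Hence the regular set is open, and the projection $\Pi=\Psi H_1\Psi^{-1}$ is holomorphic and locally bounded in $\lambda$, uniformly in $(x,t)$.

\begin{proposition}\label{cone}
Every point of $\Omega_0=\{\lambda\in D:2\Im\lambda>\sup|u_0|\}$ is regular. At such points the components satisfy $|\psi_{-,2}|\le|\psi_{-,1}|$ and $|\psi_{+,1}|\le|\psi_{+,2}|$.
\end{proposition}

\begin{proof}
If $\psi_x=U\psi$, then $J=|\psi_1|^2-|\psi_2|^2$ satisfies
$$
J_x=2\Im(\lambda^2)|\psi|^2+4\Re\lambda\,\Re(u_0\psi_2\psi_1^*)\ge2\Re\lambda\,(2\Im\lambda-|u_0|)|\psi|^2\ge c|\psi|^2 .
$$
Take solutions with $\psi_2(y)=0$ and $|\psi(0)|=1$, and let $y\to-\infty$ along a subsequence. The limit $\psi_-$ has $J\ge0$ everywhere. As $U$ is bounded, $J(x)\ge J(x)-J(x-1)\ge c|\psi_-(x)|^2$. So $J\asymp|\psi_-|^2$ and $J_x\ge cJ$. In the same way we obtain $\psi_+$ for which $-J\asymp|\psi_+|^2$ decreases exponentially. The two solutions are uniformly transversal, which gives the bound on $G$.
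\end{proof}

Let $\Omega$ be the connected component of the regular set that contains $\Omega_0$.

\begin{proposition}\label{phase}
Each $\lambda_0\in\Omega$ is the center of a disc $\Delta$ such that, on a neighborhood of $\overline\Delta$, one can choose
\begin{equation}\label{W}
\Psi=We^{\Theta\sigma_3/2},\qquad |W|+|W^{-1}|\le C,\qquad\Theta(0,0,\lambda)=0,
\end{equation}
with $W$ and $\Theta$ holomorphic in $\lambda$, and
\begin{align}
|\partial_\lambda^k\Theta(x',t',\lambda)-\partial_\lambda^k\Theta(x,t,\lambda)|&\le C_k(|x'-x|+|t'-t|),\quad k\ge0,\label{lip}\\
\Re\Theta(x',t,\lambda)-\Re\Theta(x,t,\lambda)&\ge c(x'-x)-C,\quad x'\ge x.\label{mon}
\end{align}
\end{proposition}

\begin{proof}
On a small disc, $|\Pi(\lambda)-\Pi(\lambda_0)|\le\frac14$ for all $(x,t)$. Let $e_\pm$ be $\psi_\pm/|\psi_\pm|$ at $\lambda_0$, and put $w_-=\Pi e_-$, $w_+=(I-\Pi)e_+$. Then $|w_\pm|\asymp1$, and $|\det(w_-,w_+)|\asymp1$ because $\Pi$ is bounded. The $x$- and $t$-derivatives of $w_\pm$ are bounded, since $\Pi_x=[U,\Pi]$ and $\Pi_t=[V,\Pi]$.

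Write $\psi_\pm=a_\pm w_\pm$ with $a_\pm(0,0,\lambda)=1$. By \eqref{lax}, the logarithmic derivatives of $a_\pm$ in $x$ and $t$ are bounded. Also $|a_-a_+|\asymp1$, because $\det\Psi$ does not depend on $(x,t)$. Set $\Theta=\log(a_-/a_+)$ and $W=(a_-a_+)^{1/2}(w_-,w_+)$, with continuous branches. Cauchy's estimates give \eqref{lip} on a smaller disc, and the dichotomy gives \eqref{mon}.
\end{proof}

The function
$$
h(x,t,\lambda)=\log\frac{|\psi_-(x,t,\lambda)|\,|\psi_+(0,0,\lambda)|}{|\psi_+(x,t,\lambda)|\,|\psi_-(0,0,\lambda)|},\qquad\lambda\in\Omega,
$$
does not depend on normalizations. Any factorization \eqref{W} that is holomorphic in $\lambda$ gives
\begin{equation}\label{h}
h=\Re\Theta+O(1),\qquad2\partial_\lambda h=\partial_\lambda\Theta+O(1),
\end{equation}
where $\partial_\lambda$ is the Wirtinger derivative. We define
\begin{equation}\label{zeta}
X(t,\lambda)=\max\{x:h(x,t,\lambda)=0\},\qquad\zeta(t,\lambda)=2(\partial_\lambda h)(X(t,\lambda),t,\lambda).
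\end{equation}
By \eqref{lip} and \eqref{mon}, both are $O(t)$ for $t\ge1$, locally uniformly in $\lambda$. We shall see that $X$ is the trajectory of a soliton with zero $\lambda$, and that $\zeta$ governs its break-up.

\subsection{The reflectionless RHP}
Let $\mathcal V_n=(\mathbb C[z]/z^n)^2$, and let $\mathcal L_n$ be the set of its $n$-dimensional subspaces that are invariant under multiplication by $z$. This is a compact subset of a Grassmannian, from which it takes its metric. We write $\langle v,\dots\rangle$ for the invariant subspace generated by given vectors. An elementary zero of order $n$ corresponds to $\langle v\rangle$ with $v(0)\ne0$.

Take distinct $\lambda_1,\dots,\lambda_N\in D$ and data $L_j\in\mathcal L_{n_j}$, and put $n=\sum n_j$. We look for a soliton matrix $\Gamma=P/\prod_j(\lambda^2-\lambda_j^{*2})^{n_j}$ with
\begin{equation}\label{P}
P=\begin{pmatrix}A(\lambda)&B(\lambda)\\-B(\lambda^*)^*&A(\lambda^*)^*\end{pmatrix},\qquad P(\lambda_j+z)L_j=0\ \text{ in }\mathcal V_{n_j}\quad(1\le j\le N).
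\end{equation}
Here $A$ is an even monic polynomial of degree $2n$, and $B=B_{2n-1}\lambda^{2n-1}+\dots+B_1\lambda$ is odd. Thus $\Gamma(\infty)=I$ and $P$ satisfies \eqref{sym}.

\section{Solution of the RHP}

\begin{theorem}\label{T1}
Problem \eqref{P} has a unique solution, and
\begin{equation}\label{det}
\det P=\prod_j(\lambda^2-\lambda_j^2)^{n_j}(\lambda^2-\lambda_j^{*2})^{n_j}.
\end{equation}
The coefficients of $P$ depend smoothly on the zeros and the data. For fixed zeros they are bounded Lipschitz functions on $\prod_j\mathcal L_{n_j}$.

Let $Y$ be a fundamental solution for $u_0$, holomorphic near each $\lambda_j$, and let $P(x,t,\lambda)$ have the data $Y(x,t,\lambda_j+z)L_j$. Then
\begin{equation}\label{u}
u=u_0+2iB_{2n-1}
\end{equation}
is a bounded solution of the same flow, $PY$ solves its Lax pair, and $R[u]=PR[u_0]P^{-1}$.
\end{theorem}

\begin{proof}
By the invariance of $L_j$, the conditions in \eqref{P} are equivalent to
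$$
\Res_{z=0}z^{-n_j}P(\lambda_j+z)v(z)=0\qquad(v\in L_j).
$$
These are $4n$ real linear equations in $4n$ real unknowns, and they make sense for arbitrary subspaces.

Suppose that a matrix $P$ with $\det P\not\equiv0$ has the local Smith form $\diag(z^\alpha,z^\beta)$ at $\lambda_j$. Its kernel in $\mathcal V_{n_j}$ has dimension $\min(\alpha,n_j)+\min(\beta,n_j)$. So if $P$ annihilates $L_j$, then $\det P$ vanishes at $\lambda_j$ to order at least $n_j$. In our case $\det P$ is real and even, hence divisible by the right side of \eqref{det}.

For a solution of the homogeneous system, $\deg\det P<4n$. Therefore $\det P\equiv0$, that is, $|A|^2+|B|^2=0$ on $\mathbb R$, and $P=0$. This proves existence, uniqueness and \eqref{det}. The system stays invertible on a neighborhood of the compact set $\prod\mathcal L_{n_j}$, which gives smoothness and the Lipschitz bound.

By \eqref{det}, the kernel of $P$ in $\mathcal V_{n_j}$ is exactly $L_j$. It contains the columns of the holomorphic matrix $z^{n_j}P^{-1}$. Hence $HP^{-1}$ is holomorphic at $\lambda_j$ whenever a holomorphic matrix $H$ annihilates the datum. Differentiating $PYL_j=0$ and using \eqref{sym}, we conclude that
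$$
\tilde U=(P_x+PU)P^{-1},\qquad\tilde V=(P_t+PV)P^{-1}
$$
are polynomials. Put $\tilde R=\Gamma R[u_0]\Gamma^{-1}$. Since $\Gamma=I+O(\lambda^{-1})$, we have $\tilde U=-i(\lambda^2\tilde R)_+$ and $\tilde V=-2i(\lambda^{2r}\tilde R)_+$. Now $\tilde R_1=iQ[u]$ with $u$ from \eqref{u}, and parity together with $\tilde R^2=I$ gives $\tilde R_2=\frac12Q[u]^2\sigma_3$. Thus $\tilde U=U[u]$. As $\tilde R_x=[\tilde U,\tilde R]$, uniqueness in \eqref{R} yields $\tilde R=R[u]$, and so $\tilde V=V[u]$. Each coefficient of $\tilde R$ is bounded, so $u$ is a bounded solution.
\end{proof}

For one simple zero with kernel vector $(f,1)^T$, formula \eqref{u} reads
$$
u=u_0-2i(\lambda_1^2-\lambda_1^{*2})\frac{f}{\lambda_1+\lambda_1^*|f|^2}.
$$
When $u_0=0$, this is the single soliton of Ref.~\cite{ZC}.

\section{Asymptotic analysis of high-order zeros}

From now on $\lambda_j\in\Omega$ and $Y=\Psi$. The \emph{high-order soliton} $u$ is the solution \eqref{u} with $L_j=\langle c_j(z)e_1+e_2\rangle$, where $c_j$ is any polynomial with $c_j(0)\ne0$. Its kernel vectors are $c_j\psi_-+\psi_+$.

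The matrices $W^{\pm1}(x,t,\lambda_j+z)$ act boundedly on $\mathcal V_{n_j}$. Theorem \ref{T1} therefore gives the following comparison for the solutions with any two sets of data $L$ and $L'$:
\begin{equation}\label{comp}
|u_L(x,t)-u_{L'}(x,t)|\le C\sum_j\operatorname{dist}\bigl(e^{\Theta\sigma_3/2}L_j,\,e^{\Theta\sigma_3/2}L_j'\bigr),\qquad\Theta=\Theta(x,t,\lambda_j+z).
\end{equation}

\subsection{Simple solitons and intermediate backgrounds}
In $\mathcal L_n$ define
\begin{align*}
O_m&=\langle z^{n-m}e_1,\,z^me_2\rangle,&&0\le m\le n,\\
K_m(b)&=\langle z^{n-m+1}e_1,\,z^me_2,\,bz^{n-m}e_1+z^{m-1}e_2\rangle,&&1\le m\le n.
\end{align*}
Then $K_m(0)=O_{m-1}$, $K_m(\infty)=O_m$, and
\begin{equation}\label{K}
e^{\Theta\sigma_3/2}K_m(b)=K_m\bigl(be^{\Theta(x,t,\lambda_j)}\bigr).
\end{equation}
For $\mathbf m=(m_1,\dots,m_N)$, let $u^{[\mathbf m]}$ be the solution with data $O_{m_j}\in\mathcal L_{n_j}$. Let $S_{\mathbf m}(x,t;b_1,\dots,b_N)$ be the solution with data $K_{m_j}(b_j)$.

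\begin{lemma}\label{L1}
\emph{(a)} Every point of $\Omega$, including each $\lambda_j$, is regular for $u^{[\mathbf m]}$.

\emph{(b)} $S_{\mathbf m}$ is obtained from a background with property \emph{(a)} by a dressing with simple zeros $\lambda_1,\dots,\lambda_N$.

\emph{(c)} Let $b_j\ne0,\infty$ for exactly one $j$, and let $x_*$ satisfy $|b_j|e^{h(x_*,t,\lambda_j)}=1$. Then $S_{\mathbf m}$ is a single soliton centered at $x_*$, in the following sense. It is within $Ce^{-c|x-x_*|}$ of the background with $b_j=0$ for $x\le x_*$, and of the background with $b_j=\infty$ for $x\ge x_*$. Moreover $\int e^{-c|x-x_*|}|S_{\mathbf m}-u^{[\mathbf k]}|\,dx\ge c$ for every $\mathbf k$. The constants do not depend on $b_j$.
\end{lemma}

\begin{proof}
(a) The datum $O_m$ at $\lambda_j$ means that $P\psi_-=O(z^m)$ and $P\psi_+=O(z^{n_j-m})$. So $W'=PW\diag(z^{-m},z^{m-n_j})$ is holomorphic. It is bounded by the maximum principle, and its determinant is bounded below by \eqref{det}. Thus $\Psi'=W'e^{\Theta\sigma_3/2}$ gives a uniform dichotomy near $\lambda_j$. At the other points of $\Omega$, the matrices $P^{\pm1}$ are bounded.

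(b) Let $P'$ have the data $O_{m_j-1}\in\mathcal L_{n_j-1}$, and let $\psi'_\pm$ be the corresponding Weyl solutions from (a). Let $P''$ have simple zeros with kernel vectors $b_j\psi_-'+\psi_+'$. Then $P''P'$ annihilates $\Psi K_{m_j}(b_j)$, so it equals $P$ by uniqueness.

(c) The exponential estimates follow from \eqref{comp}, \eqref{K} and \eqref{mon}. At $\lambda_j$, the vector $\phi=P''\psi_+'=-b_jP''\psi_-'$ solves the $x$-equation of $S_{\mathbf m}$, and $|\phi|\le C\min(e^{-h/2},|b_j|e^{h/2})\le C|b_j|^{1/2}$. The matrix $P''(\lambda_j)$ never vanishes by \eqref{det}, so $|P''W'|\ge c$ by compactness. At $x_*$ the two columns of $P''W'$ have comparable lengths, whence $|\phi(x_*)|\ge c|b_j|^{1/2}$. Since $\phi$ is bounded, the Green function of $u^{[\mathbf k]}$ gives
$$
\phi(x_*)=\int G(x_*,y,t)\bigl(U[S_{\mathbf m}]-U[u^{[\mathbf k]}]\bigr)\phi(y)\,dy .
$$
The last assertion follows.
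\end{proof}

\subsection{Break-up of a high-order soliton}
Put $\kappa_{n,m}=(-1)^{m-1}(m-1)!/(n-m)!$.

\begin{lemma}\label{L2}
Let $f=\sum_{k<n}f_kz^k$ with $f_0\ne0$ and $f_k=f_0\zeta^k(1/k!+O(\varepsilon))$, where $\varepsilon$ is small and $|\zeta|^{-1}=O(\varepsilon)$. Suppose that
$$
c|\zeta|^{-1}\le|f_0\zeta^{n+1-2m}|\le C|\zeta|,
$$
the first inequality being omitted if $m=1$ and the second if $m=n$. Then $\langle fe_1+e_2\rangle$ is within $O(\varepsilon)$ of $K_m(\kappa_{n,m}f_0\zeta^{n+1-2m})$.
\end{lemma}

\begin{proof}
Use the basis $z^s(fe_1+e_2)$, $0\le s<n$. Up to sign, the Pl\"ucker coordinates are the minors of the triangular Toeplitz matrix $(f_{i-s})$. The $k\times k$ minor with row set $I$ and column set $I'$ equals $f_0^k\zeta^{\sum I-\sum I'}$ times a constant plus $O(\varepsilon)$. The exponent is largest only for $I=\{n-k,\dots,n-1\}$ and $I'=\{0,\dots,k-1\}$. That minor is
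$$
D_k=f_0^k\zeta^{k(n-k)}(d_k+O(\varepsilon)),\qquad d_k=\det\Bigl(\frac1{(n-k+i-s)!}\Bigr)_{i,s=0}^{k-1}=\prod_{i=0}^{k-1}\frac{i!}{(n-k+i)!}.
$$
To evaluate $d_k$, multiply row $i$ by $(n-k+i)!$, which leaves a Vandermonde determinant. Every other $k\times k$ minor is $O(|D_k/\zeta|)$. Also $|D_k/D_{k-1}|\asymp|f_0\zeta^{n+1-2k}|$. By the hypothesis, all coordinates except $D_{m-1}$ and $D_m$ are therefore $O(\varepsilon)\max(|D_{m-1}|,|D_m|)$.

The minor $D_k$ is the coefficient of
$$
\omega_k=z^{n-k}e_1\wedge\dots\wedge z^{n-1}e_1\wedge z^ke_2\wedge\dots\wedge z^{n-1}e_2,
$$
and the Pl\"ucker vector of $K_m(b)$ is $\omega_{m-1}+(-1)^{m-1}b\,\omega_m$. Since $d_m/d_{m-1}=(m-1)!/(n-m)!$, the lemma follows.
\end{proof}

Write $X_j=X(t,\lambda_j)$ and $\zeta_j=\zeta(t,\lambda_j)$. For $1\le m\le n_j$ define
\begin{gather*}
b_{j,m}(t)=\kappa_{n_j,m}\,c_j(0)\,\zeta_j^{\,n_j+1-2m},\qquad\varepsilon(t)=\sum_{n_j\ge2}\frac{t\log t}{|\zeta_j|^2},\\
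I_{j,m}(t)=\{x:(2m-n_j-2)\log|\zeta_j|\le h(x,t,\lambda_j)\le(2m-n_j)\log|\zeta_j|\}.
\end{gather*}
In $I_{j,m}$ the lower bound is omitted for $m=1$ and the upper bound for $m=n_j$, so these sets cover $\mathbb R$ for each $j$. Let $x_{j,m}(t)$ be a point where $|b_{j,m}|e^{h(x,t,\lambda_j)}=1$.

\begin{theorem}\label{T2}
There are $t_0,\varepsilon_0>0$ such that the following holds whenever $t\ge t_0$ and $\varepsilon(t)\le\varepsilon_0$.

\emph{(i)} For every $\mathbf m$ and every $x\in\bigcap_jI_{j,m_j}(t)$,
\begin{equation}\label{main}
\bigl|u(x,t)-S_{\mathbf m}(x,t;b_{1,m_1}(t),\dots,b_{N,m_N}(t))\bigr|\le C\varepsilon(t).
\end{equation}
The centers satisfy $x_{j,m}=X_j+O(\log t)$ and $x_{j,m+1}-x_{j,m}\asymp\log t$.

\emph{(ii)} Suppose also that
\begin{equation}\label{sep}
|X_i-X_j|\ge\sqrt t\qquad(i\ne j),
\end{equation}
which is no condition if $N=1$. List the $n=\sum n_j$ centers from left to right, and start from $u^{(0)}=u^{[\mathbf 0]}$. If the $k$th center is $x_{j,m}$, obtain $u^{(k)}$ from $u^{(k-1)}$ by raising the $j$th index from $m-1$ to $m$. Let $S^{(k)}$ be the single soliton that joins these two backgrounds with constant $b_{j,m}(t)$. Then
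\begin{equation}\label{chain}
\sup_x\Bigl|u-u^{(0)}-\sum_{k=1}^n\bigl(S^{(k)}-u^{(k-1)}\bigr)\Bigr|\le C(\varepsilon(t)+t^{-1}).
\end{equation}
\end{theorem}

\begin{proof}
(i) By \eqref{comp} we may treat one zero at a time. If $n_j=1$, the two data coincide. Let $n_j\ge2$. We have $e^{\Theta\sigma_3/2}L_j=\langle fe_1+e_2\rangle$, where $f=c_j(z)e^{\Theta(x,t,\lambda_j+z)}$ and $|f_0|\asymp e^h$. Since $\zeta_j=O(t)$, the quantities $\log t/|\zeta_j|$ and $1/t$ are $O(\varepsilon)$. Fix a large constant $C_1$.

If $|x-X_j|\le C_1\log t$, then \eqref{lip} and \eqref{h} give
$$
(\log f)'(0)=\zeta_j+O(\log t)=\zeta_j(1+O(\varepsilon)),\qquad(\log f)^{(k)}(0)=O(t)=O(\varepsilon|\zeta_j|^k)\quad(k\ge2).
$$
So Lemma \ref{L2} applies for $x\in I_{j,m}$. By \eqref{K}, it gives the required distance $O(\varepsilon)$.

If $x<X_j-C_1\log t$, then $m_j=1$. All the $f_k$, as well as $b_{j,1}e^\Theta$, are bounded by
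$$
Ce^{-c|x-X_j|}(t+|x-X_j|)^{n_j}\le C/t .
$$
Both data are then within $C/t$ of $O_0$. If $x>X_j+C_1\log t$, the same argument for $1/f$ places both within $C/t$ of $O_{n_j}$. This proves \eqref{main}. The statements on the centers follow from \eqref{lip}, \eqref{mon}, $|b_{j,m}/b_{j,m+1}|\asymp|\zeta_j|^2$ and $\log|\zeta_j|\asymp\log t$.

(ii) Given $x$, take the nearest $X_j$ and an $m$ with $x\in I_{j,m}$. Let $x_{j,m}$ be the $k$th center. For $i\ne j$ we have $|x-X_i|\ge\sqrt t/2$, so the $i$th datum is within $C/t$ of $O_0$ if $X_i>X_j$, and of $O_{n_i}$ if $X_i<X_j$. Thus $u=S^{(k)}+O(\varepsilon+t^{-1})$ at $x$. At the same point, $|b|e^h=O(\varepsilon+t^{-1})$ for every later soliton, and the reciprocal obeys this bound for every earlier one. Up to this error, $S^{(l)}$ equals $u^{(l-1)}$ for $l>k$ and $u^{(l)}$ for $l<k$. The sum in \eqref{chain} then telescopes.
\end{proof}

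\noindent\textbf{Remark.} Let $u_0$ be a Schwartz solution, for instance $u_0=0$. Then we can take $\Theta=-2i\lambda^2x-4i\lambda^{2r}t$ and let $W$ be the Jost matrix $P_+$ of Ref.~\cite{ZC}. Indeed $\det P_+=s_{11}(\lambda)$ is conserved, and Gronwall's inequality bounds the squared length of each column by $\exp(|\lambda|^2\|u_0\|_{L^2}^2/\Im\lambda^2)$. So $\Omega$ is $D$ without the zeros of $s_{11}$, and
$$
X=vt+O(1),\qquad v=-2\,\frac{\Im\lambda^{2r}}{\Im\lambda^2},\qquad\zeta=-4i\lambda(v+2r\lambda^{2r-2})t+O(1).
$$
Here $|v|<2r|\lambda|^{2r-2}$, so $|\zeta|\asymp t$, and we recover the logarithmic law familiar from Refs.~\cite{Ol,Sc}. On a general background there is no formula for $\zeta$.

\section{The exceptional set}

Define
$$
E=\Bigl\{\lambda\in\Omega:\liminf_{t\to+\infty}\frac{\log|\zeta(t,\lambda)|}{\log t}<1\Bigr\},\qquad Z=\{\lambda\in\Omega:\zeta(t,\lambda)=o(t)\text{ as }t\to+\infty\}.
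$$
These sets depend only on the background, and not on the orders $n_j$ or the polynomials $c_j$.

\begin{theorem}\label{T3}
Let $u_0$ be any bounded solution of the flow of order $r\ge2$.

\emph{(i)} $E$ has Hausdorff dimension at most one. If the multiple zeros lie in $\Omega\setminus E$, then Theorem \ref{T2} applies for all large $t$, with $\varepsilon(t)\le t^{-1+o(1)}$.

\emph{(ii)} $Z$ has no accumulation point in $\Omega$. If $N=1$ and $\lambda_1\notin Z$, then \eqref{chain} holds with error $O(t^{-1}\log t)$ along a sequence $t\to+\infty$.

\emph{(iii)} For Lebesgue almost every $(\lambda_1,\dots,\lambda_N)\in\Omega^N$, the full resolution \eqref{chain} holds with error $t^{-1+o(1)}$ for all $t\ge1$ outside a set of finite measure with respect to $dt/t$.
\end{theorem}

The proof starts from the fact that $\Theta/t$ cannot become flat in $\lambda$. Its limits take the place of the holomorphic Floquet exponent of Johnson and Moser \cite{JM}, but they need not be unique.

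\begin{lemma}\label{L3}
Let $\Delta$ be as in Proposition \ref{phase}, and let $C_0>0$. There are $m_0\ge2$ and $c>0$ such that, for all large $t$,
$$
\max_{1\le m\le m_0}|\partial_\lambda^m\Theta(x,t,\lambda)|\ge ct\qquad(\lambda\in\overline\Delta,\ |x|\le C_0t).
$$
\end{lemma}

\begin{proof}
Otherwise there are $t_i\to\infty$, $|x_i|\le C_0t_i$ and $\mu_i\to\mu\in\overline\Delta$ with $|\partial_\lambda^m\Theta(x_i,t_i,\mu_i)|\le t_i/i$ for $1\le m\le i$. By \eqref{lip}, \eqref{h} and Montel's theorem, a subsequence of $h(x_i,t_i,\cdot)/t_i$ converges on $\Omega$ to a harmonic function $h_\infty$. Near $\mu$, this is the real part of a holomorphic function all of whose derivatives vanish at $\mu$. Since $\Omega$ is connected, $h_\infty$ is constant.

On the other hand, Proposition \ref{cone} gives $h=\log|\psi_{-,1}/\psi_{+,2}|+O(1)$ at each point of $\Omega_0$. For large $\lambda\in\Omega_0$ it also gives
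$$
\partial_x\log\frac{\psi_{-,1}}{\psi_{+,2}}=O(|\lambda|^2),\qquad\partial_t\log\frac{\psi_{-,1}}{\psi_{+,2}}=-4i\lambda^{2r}+O(|\lambda|^{2r-1}).
$$
Hence $h_\infty=4|\lambda|^{2r}+O(|\lambda|^{2r-1})$ on the ray $\arg\lambda=\pi/(4r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Countably many discs $\Delta$ cover $\Omega$, so we work in one of them.

(i) Fix $a\in(0,1)$. It suffices to bound the dimension of the set $E_a$ of those $\lambda\in\Delta$ for which $|\zeta(t,\lambda)|\le t^{1-a}$ at arbitrarily large times. Fix a small $\delta>0$. For a large dyadic number $T$ put
$$
F=\Theta/T,\qquad\eta_m=T^{-a\delta^m},\qquad\text{so that }\ T^{-1}\le\eta_m\le\eta_{m+1}=\eta_m^\delta .
$$
Write $F^{(m)}=\partial_\lambda^mF$. For $t\in[T,2T]$ and $x=O(T)$, each of these derivatives is bounded.

Suppose that $t\in[T,2T]$ and $|\zeta(t,\lambda)|\le t^{1-a}$. Then $|F^{(1)}|\le\eta_1$ at $(X(t,\lambda),t,\lambda)$. By Lemma \ref{L3}, there is a first index $m+1\le m_0$ with $|F^{(m+1)}|>\eta_{m+1}$. At that point
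\begin{equation}\label{type}
|F^{(1)}|\le\eta_m,\qquad|F^{(m)}|\le\eta_m,\qquad|F^{(m+1)}|>\eta_{m+1}.
\end{equation}
We say that the pair $(t,\lambda)$ has type $m$.

Take two pairs $(t,\lambda)$ and $(t',\lambda')$ of type $m$ with $|t-t'|\le\eta_mT$. Let $X,X'$ be their trajectory points and $\rho=|\lambda-\lambda'|$. On a trajectory, $\Re F=O(1/T)$. Taylor's formula and \eqref{lip} therefore give
$$
\Re F(X,t,\lambda')=O(\eta_m+\rho^2),\qquad\Re F(X',t,\lambda')=O(\eta_m).
$$
By \eqref{mon}, $|X-X'|\le CT(\eta_m+\rho^2)$. Using \eqref{lip} again, together with \eqref{type} at $(t',\lambda')$, we obtain
$$
|F^{(m)}(X,t,\lambda')|\le C(\eta_m+\rho^2).
$$
By \eqref{type} at $(t,\lambda)$, the left side is at least $\eta_{m+1}\rho-\eta_m-C\rho^2$. Thus $\eta_{m+1}\rho\le C_2(\eta_m+\rho^2)$, and so
$$
\rho\le\frac{\eta_{m+1}}{2C_2}\quad\Longrightarrow\quad\rho\le2C_2\,\eta_m^{1-\delta}.
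$$

Divide $[T,2T]$ into $O(\eta_m^{-1})$ intervals of length at most $\eta_mT$. Divide $\Delta$ into $O(\eta_m^{-2\delta})$ pieces of diameter at most $\eta_{m+1}/(2C_2)$. It follows that the points $\lambda$ occurring in pairs of type $m$ are covered by $O(\eta_m^{-1-2\delta})$ sets of diameter $O(\eta_m^{1-\delta})$. If $s>(1+2\delta)/(1-\delta)$, then
$$
\sum_{T\text{ dyadic}}\ \sum_{m<m_0}\eta_m^{\,s(1-\delta)-1-2\delta}<\infty .
$$
Each point of $E_a$ is covered for infinitely many $T$, so $E_a$ has zero $s$-dimensional Hausdorff measure. Letting $\delta\to0$ gives the dimension bound. Outside $E$ we have $|\zeta|=t^{1+o(1)}$, which gives the bound on $\varepsilon(t)$.

(ii) By \eqref{lip}, there are $t_i\to\infty$ such that $\Theta(\xi t_i,t_i,\lambda)/t_i\to F(\xi,\lambda)$ locally uniformly on $\mathbb R\times\Delta$. The limit is holomorphic in $\lambda$, and $F$ and $F_\lambda$ are Lipschitz in $\xi$. By \eqref{mon}, $\Re F$ increases in $\xi$ with slope at least $c$. Let $\xi(\lambda)$ be its zero. Then
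$$
X(t_i,\lambda)/t_i\to\xi(\lambda),\qquad\zeta(t_i,\lambda)/t_i\to F_\lambda(\xi(\lambda),\lambda),
$$
and the second limit vanishes on $Z$.

Fix $\mu\in\Delta$. By Lemma \ref{L3}, the function $F(\xi(\mu),\cdot)-F(\xi(\mu),\mu)$ has a zero of finite order $m\ge1$ at $\mu$. Hence $\xi(\lambda)-\xi(\mu)=O(|\lambda-\mu|^m)$, and
$$
|F_\lambda(\xi(\lambda),\lambda)|\ge c|\lambda-\mu|^{m-1}-C|\lambda-\mu|^m>0
$$
in a punctured neighborhood of $\mu$. So $\mu$ is not an accumulation point of $Z$. Outside $Z$ we have $|\zeta|\ge ct$ along a sequence, and Theorem \ref{T2} applies.

(iii) Fix $\lambda_i$ and put $g(\lambda)=\Re\Theta(X(t,\lambda_i),t,\lambda)/t$. If $\lambda_j\in\Delta$ violates \eqref{sep}, then $|g(\lambda_j)|\le Ct^{-1/2}$. By Lemma \ref{L3} and \eqref{lip}, $\Delta$ is covered by a bounded number of discs, on each of which $|\partial_e^mg|\ge c$ for some direction $e$ and some $1\le m\le m_0$.

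We use the one-dimensional sublevel estimate \cite{CCW}: if a real function has $|g^{(m)}|\ge c$ on an interval, then $\{|g|\le\eta\}$ has measure at most $C_m(\eta/c)^{1/m}$. It shows that the violating $\lambda_j$ have area $O(t^{-1/(2m_0)})$. This bound is integrable against $dt/t$. By Fubini's theorem, for almost every $N$-tuple the condition \eqref{sep} fails only on a set of times of finite $dt/t$-measure. Since $E$ has zero area, part (i) and Theorem \ref{T2} finish the proof.
\end{proof}

\section{Recombining solitons of the third-order flow}

\begin{theorem}\label{T4}
Eq.~\eqref{third} has a bounded solution $u_0$ for which $\Omega$ contains a smooth compact arc $\mathcal A$ of positive length with
\begin{equation}\label{rec}
\liminf_{t\to+\infty}|\zeta(t,\lambda)|<\infty\qquad(\lambda\in\mathcal A).
\end{equation}
In particular, $E$ has Hausdorff dimension one.

For all but finitely many $\lambda_1\in\mathcal A$, every soliton $u$ with one double zero at $\lambda_1$ behaves as follows. Along one sequence $t\to+\infty$ it breaks up, as in \eqref{chain}, into two solitons at distance $\asymp\log t$. Along another sequence it is confined to a window of bounded length:
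\begin{equation}\label{lump}
|u-u^{[0]}|\le Ce^{-c|x-X|}\quad(x\le X),\qquad|u-u^{[2]}|\le Ce^{-c|x-X|}\quad(x\ge X).
\end{equation}
\end{theorem}

The second paragraph follows from \eqref{rec}. Break-up is given by Theorem \ref{T3}(ii), because $\mathcal A\cap Z$ is finite. At times when $\zeta$ is bounded, the function $f$ in the proof of Theorem \ref{T2} satisfies $|f_0|\asymp e^h$ and $f_1/f_0=O(1+|x-X|)$. Then \eqref{comp} and \eqref{mon} give \eqref{lump}.

To obtain \eqref{rec}, we first find a plane wave whose phase has a stationary point on a soliton trajectory. We then add a dilute soliton gas in the sense of Zakharov \cite{Za}. Its density oscillates and moves the stationary point back and forth.

\subsection{The plane wave}
Put
$$
u_{\rm pw}=ae^{i\varphi},\quad\varphi=10x-1660t,\quad a=(10+2\sqrt{97})^{1/2},\qquad g=e^{i\varphi\sigma_3/2},\quad k=\lambda^2 .
$$
The substitution $Y=g\hat Y$ turns $U$ into
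$$
\hat U=\begin{pmatrix}-i(k-\sqrt{97})&\lambda a\\-\lambda a&i(k-\sqrt{97})\end{pmatrix},\qquad\det\hat U=p^2,\quad p^2=k^2+10k+97 .
$$
We have $R=ig\hat Ug^{-1}/p$ and $k^3/p=k^2-5k-11+415k^{-1}+O(k^{-2})$. Hence $V$ turns into $2(k^2-5k-11)\hat U$. This commutes with $\hat U$, so $u_{\rm pw}$ solves \eqref{third}.

Let $\Omega_{\rm pw}$ be $D$ without the slit $k\in-5+i(0,\sqrt{72}\,]$. There we choose $\Im p>0$, and the Weyl solutions are
$$
\Psi_{\rm pw}=gW_0e^{\Theta_0\sigma_3/2},\qquad\Theta_0=-2i(px+qt),\qquad q=2(k^2-5k-11)p,
$$
where $W_0$ has the columns $(\lambda a,\,i(k-\sqrt{97}\mp p))^T$. Thus $\Re\Theta_0=2(x-vt)\Im p$ with $v(\lambda)=-\Im q/\Im p$.

The function $\Phi=q+318p=2(k^2-5k+148)p$ satisfies
$$
\frac{d\Phi}{dk}=\frac{6(k+1)(k^2+4k+85)}{p}.
$$
Let $\lambda_*\in\Omega_{\rm pw}$ be given by $\lambda_*^2=-2+9i$. At this point $p=3\sqrt3(1+i)$ and
\begin{equation}\label{saddle}
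\Phi=972\sqrt3\in\mathbb R,\qquad\Phi_\lambda=0,\qquad\Phi_{\lambda\lambda}\ne0 .
\end{equation}
So $v=318-\Im\Phi/\Im p$ has a nondegenerate saddle at $\lambda_*$.

Next we dress $u_{\rm pw}$ with a simple zero $\mu\in\Omega_{\rm pw}$ and the kernel vector $\psi_-(\mu)$. By uniqueness, $P=g\hat Pg^{-1}$ with $\hat P$ independent of $(x,t)$. The new solution is $\tilde ae^{i\varphi}$ with $\tilde a$ constant. Its matrix $\hat U$ is conjugate to the old one, so $(5-|\tilde a|^2/2)^2=97$. This forces $\tilde a=ae^{i\theta}$ with $\theta$ real. Therefore
$$
\hat PW_0=e^{i\theta\sigma_3/2}W_0\diag(\alpha_1,\alpha_2),\qquad\alpha_1\alpha_2=(k-\mu^2)(k-\mu^{*2}),\qquad\alpha_1(\mu)=0 .
$$
The ratio $\beta(\lambda,\mu)=\alpha_1/\alpha_2$ is $\lambda-\mu$ times a nonvanishing function, which is holomorphic in $\lambda\in\Omega_{\rm pw}$ and smooth in $\mu$. Taking the adjugate of $\hat P$ shows that the kernel vector $\psi_+(\mu)$ gives the phase $-\theta$ and the factor $\diag(\alpha_2,\alpha_1)$. The same factors occur for every constant phase rotation of $u_{\rm pw}$.

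\subsection{The spectrum of the gas}
For an integer $l=\sum_{i\ge0}l_i2^i\ge0$ with binary digits $l_i$, put $s_l=\sum l_i4^{-i}\in[0,\frac43]$. Separated limit-periodic sequences of this kind were used by P\"oschel \cite{Po}. If $2^e$ is the largest power of $2$ dividing $l-i$, then $|s_l-s_i|\ge\frac23\,4^{-e}$. The exponents $e$ of $1,\dots,m$ add up to at most $m$. Hence
\begin{equation}\label{dist}
|s_l-s_i|\ge\tfrac23|l-i|^{-2},\qquad\prod_{i=1}^m|s_l-s_{l\pm i}|\ge6^{-m},
\end{equation}
for either sign, as long as the indices are nonnegative.

Let $\sigma$ be the law of $\sum l_i4^{-i}$ for independent fair digits. For a Lipschitz function $f$,
\begin{equation}\label{birk}
\sum_{l<j}f(s_l)=j\int f\,d\sigma+O(\operatorname{Lip}f).
\end{equation}
Indeed, $[0,j)$ is a union of aligned dyadic blocks of distinct lengths $2^e$. On each block the first $e$ digits take every value once, so the block contributes an error $O(2^e4^{-e}\operatorname{Lip}f)$.

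Choose $\mu_*$ near $\lambda_*$ with $v_0=v(\mu_*)<318$ and $\nabla v(\mu_*)\ne0$. Let $\mathcal J=\{\mu(s):0\le s\le\frac43\}$ be a short regular arc of the curve $v=v_0$ through $\mu_*$. Put $\mu_l=\mu(s_l)$ and $\beta_l=\beta(\cdot,\mu_l)=\alpha_{1,l}/\alpha_{2,l}$. On a small disc $\Delta$ about $\lambda_*$, with closure in $\Omega_{\rm pw}\setminus\mathcal J$, define
$$
\ell(\lambda)=2\int\log\beta(\lambda,\mu(s))\,d\sigma(s).
$$
For short $\mathcal J$ we have $|\ell'(\lambda_*)|\asymp|\lambda_*-\mu_*|^{-1}$, while $\Re\ell(\lambda_*)$ is only of logarithmic size. So we can fix $\mu_*$ and $\mathcal J$ such that
\begin{equation}\label{move}
|\ell'|\,\Im p>|p'|\,|\Re\ell|\quad\text{at }\lambda_*,
\end{equation}
where primes denote $\lambda$-derivatives.

\subsection{Construction of the background}
Let $d$ be large; the constants in this subsection do not depend on $d$ or $N$. Take $0=y_0<y_1<\cdots$ with gaps equal to $d$ or $2d$, and let $j(y)$ be the index of a point $y_j$ nearest to $y$. By alternating the two gaps in rapidly growing blocks, we arrange that
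\begin{equation}\label{dens}
\liminf_{y\to+\infty}\frac{j(y)}y=\frac1{2d},\qquad\limsup_{y\to+\infty}\frac{j(y)}y=\frac1d .
\end{equation}
Let $u_N$ be the dressing of $u_{\rm pw}$ with simple zeros $\mu_0,\dots,\mu_N$ and kernel vectors $c_l\psi_-+\psi_+$, where
$$
c_l=e^{-\gamma_ly_l}\prod_{l<i\le N}\beta_i(\mu_l)\Big/\prod_{i<l}\beta_i(\mu_l),\qquad\gamma_l=2\Im p(\mu_l).
$$

We estimate its matrix $P$ by inverting the large residues, as in Ref.~\cite{DKKZ}. Fix $(x,t)$, and put $y=x-v_0t$ and $j=\min(j(y),N)$. Write $P=P_2P_1$, where $P_1$ contains the zeros other than $\mu_j$, and $P_2$ has the single zero $\mu_j$. By Theorem \ref{T1} and the compactness of $\mathcal J$, the coefficients of $P_2$ are bounded. Let $P_0$ have the kernel vectors $\psi_-(\mu_l)$ for $l<j$ and $\psi_+(\mu_l)$ for $j<l\le N$. By Section 7.1,
$$
P_0gW_0=W_1\diag(\delta_1,\delta_2),\qquad\delta_1=\prod_{i<j}\alpha_{1,i}\prod_{i>j}\alpha_{2,i},\quad\delta_2=\prod_{i<j}\alpha_{2,i}\prod_{i>j}\alpha_{1,i},
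$$
where $W_1=(w_1,w_2)=e^{i\theta\sigma_3/2}gW_0$ for some real $\theta$.

The matrix $H=P_1P_0^{-1}$ satisfies \eqref{sym}, $H(\infty)=I$ and $\det H=1$. Its only singularities are simple poles at $\pm\mu_l$ and $\pm\mu_l^*$, $l\ne j$. The four residues have a common norm $r_l$. The matrix $HW_1\diag(\delta_1,\delta_2)=P_1gW_0$ is holomorphic at $\mu_l$, where it annihilates $(f_l,1)^T$ with $f_l=c_le^{\Theta_0(x,t,\mu_l)}$. For $l>j$ this means
$$
(\Res_{\mu_l}H)\,w_1(\mu_l)=0,\qquad(\Res_{\mu_l}H)\,w_2(\mu_l)=-\rho_l\,(Hw_1)(\mu_l),\qquad\rho_l=f_l\Res_{\mu_l}(\delta_1/\delta_2).
$$
For $l<j$ the columns are exchanged and $\rho_l=f_l^{-1}\Res_{\mu_l}(\delta_2/\delta_1)$. In both cases the choice of $c_l$ gives
$$
|\rho_l|=\frac{e^{-\gamma_l|y-y_l|}}{\bigl|\beta_l'(\mu_l)\,\beta_j(\mu_l)\prod_i\beta_i(\mu_l)^2\bigr|}\le(Ce^{-cd})^{|l-j|}.
$$
Here $i$ runs strictly between $j$ and $l$, and we used \eqref{dist} and $|y-y_l|\ge d|l-j|/2$.

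The partial fraction expansion of $H$, together with \eqref{dist}, now gives
$$
r_l\le C|\rho_l|\Bigl(1+\sum_{i\ne j}(1+|l-i|)^2r_i\Bigr).
$$
Since $1+|l-i|\le(1+|l-j|)(1+|i-j|)$, the finite sum $\Sigma=\sum_{l\ne j}(1+|l-j|)^2r_l$ satisfies
$$
\Sigma\le C(1+\Sigma)\sum_{m\ge1}(1+m)^4(Ce^{-cd})^m\le\tfrac12(1+\Sigma)
$$
for large $d$. Thus $\Sigma\le1$, and $H$ is uniformly bounded away from $\mathcal J$ and its three reflections.

This bound has two consequences. First, each coefficient of
$$
R[u_N]=(P_2H)\,R[e^{i\theta}u_{\rm pw}]\,(P_2H)^{-1}
$$
is bounded uniformly in $x,t,N,d$. So is each derivative of $u_N$, by Section 2 and Eq.~\eqref{third}. A subsequence therefore converges locally, with all derivatives, to a bounded solution $u_0$. Its bound does not depend on $d$.

Second, $u_N$ has the fundamental solution
\begin{equation}\label{gas}
P\Psi_{\rm pw}\diag\Bigl(\prod_{i\le N}\alpha_{2,i},\prod_{i\le N}\alpha_{1,i}\Bigr)^{-1}=W\Bigl(\prod_{i<j}\beta_i\Bigr)^{\sigma_3}e^{\Theta_0\sigma_3/2},
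\end{equation}
where $W=P_2HW_1\diag(\alpha_{2,j}^{-1},\alpha_{1,j}^{-1})$ and $\det W=\det W_0$. The matrices $W^{\pm1}$ are uniformly bounded on compact subsets of $\Omega_{\rm pw}\setminus\mathcal J$. By Montel's theorem and the Lax equations, a further subsequence of \eqref{gas} converges. The limit is a fundamental solution for $u_0$ of the same form, holomorphic in $\lambda$, with $j=j(y)$.

Take a compact connected subset of $\Omega_{\rm pw}\setminus\mathcal J$ that contains $\overline\Delta$ and a point of $\Omega_0$. It can be chosen independently of $d$. On this set, $\Re\Theta_0+2\sum_{i<j(y)}\log|\beta_i|$ satisfies \eqref{mon} with slope $2\Im p-C/d$, which is positive for large $d$. Hence the set consists of regular points of $u_0$, and $\Delta\subset\Omega$. By \eqref{birk}, after a bounded holomorphic factor is absorbed into $W$, the relations \eqref{h} hold on $\Delta$ with
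\begin{equation}\label{gasphase}
\Theta=-2i(px+qt)+j(x-v_0t)\,\ell(\lambda).
\end{equation}

\subsection{Proof of Theorem \ref{T4}}
For real $\xi$ and $\nu$, put $F=-2i(p\xi+q)+\nu\ell$ and consider the system
$$
\Re F=0,\qquad F_\lambda=0 .
$$
By \eqref{saddle}, it holds at $(\lambda,\xi,\nu)=(\lambda_*,318,0)$. The Jacobian in $(\lambda,\xi)$ is invertible there, since $\partial_\xi\Re F=2\Im p>0$, $F_\lambda=0$ and $F_{\lambda\lambda}\ne0$. So there is a smooth solution $\lambda(\nu),\xi(\nu)$ for small $\nu$. Differentiating at $\nu=0$ gives
$$
2\dot\xi\,\Im p+\Re\ell=0,\qquad F_{\lambda\lambda}\dot\lambda=2ip'\dot\xi-\ell' .
$$
By \eqref{move}, $\dot\lambda\ne0$.

For large $d$ there is a compact interval of small $\nu>0$, of positive length, on which
$$
\frac1{2d}<\frac{\nu}{\xi(\nu)-v_0}<\frac1d .
$$
Let $\mathcal A\subset\Delta$ be its image under $\nu\mapsto\lambda(\nu)$, and fix such a $\nu$. By \eqref{dens}, the function $j((\xi(\nu)-v_0)t)-\nu t$ takes both signs at arbitrarily large times. Its jumps have size one, so it is bounded along a sequence $t_i\to+\infty$. Then \eqref{gasphase} gives
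$$
\Theta(\xi(\nu)t_i,t_i,\cdot)=t_iF+O(1)\quad\text{on }\Delta .
$$
At $\lambda=\lambda(\nu)$, both $\Re\Theta$ and $\partial_\lambda\Theta$ are therefore bounded along this sequence. By \eqref{mon} and \eqref{h}, we get $X(t_i,\lambda)=\xi(\nu)t_i+O(1)$ and $\zeta(t_i,\lambda)=O(1)$. This proves \eqref{rec}. \qed

\section{Conclusion and discussion}

The high-order solitons of Ref.~\cite{ZC} have been extended to all flows of the GI hierarchy, to any number of zeros of any orders, and to every bounded background. Their long-time behavior is controlled by the single function $\zeta(t,\lambda)$. Logarithmic break-up does not require the background to have any structure. It holds for all large times outside a set of dimension at most one, and along a sequence of times outside a discrete set. For the third-order flow the dimension bound is attained, and the exceptional solitons recombine infinitely often, which cannot happen on the zero background. For zeros in $\Omega$, this answers the question on nonzero boundary conditions and higher multiplicities raised in Ref.~\cite{ZC}. Theorems \ref{T2} and \ref{T3} hold for $t\to-\infty$ with the same proofs.

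Zeros outside $\Omega$ are not covered. They include zeros on the spectrum of the background, which produce rogue waves and algebraic solitons. We also do not know whether $E$ can have dimension one for the second-order flow.

\end{document}
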